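# First passage times of branching random walks: a uniform local theorem and optimal moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_u$ be the first generation in which a branching random walk with non-positive speed exceeds $u$. For a general reproduction law we find the exact asymptotics of $\mathbb P(\tau_u=n)$, uniformly from bounded $u$ to $u$ of order $n$, including the case of zero speed. The leading constant is positive if and only if an $L\log L$ condition holds, which becomes $L\log^2L$ at velocity zero. We also prove the conditional central limit theorem for $\tau_u$ without any such condition. The centring must then be modified. For i.i.d. displacements, the usual centring is valid if and only if the offspring number $N$ satisfies $\mathbb E[N;N>t]=o((\log t)^{-1/2})$.

## 1. Introduction

### 1.1 Setting

Start with one particle at $0$. Each particle independently has children whose displacements form a copy of a point process $(X_i)_{i\le N}$, where $N\in\{0,1,\dots,\infty\}$. The dependence between $N$ and the $X_i$ is arbitrary. Let $M_n$ be the largest position in generation $n$, with $\max\emptyset=-\infty$, and put
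$$\tau_u=\inf\{n\ge0:M_n>u\},\qquad W_s=\sum_ie^{sX_i},\qquad \psi(s)=\mathbb EW_s,\qquad \Psi=\log\psi .$$
Throughout we assume:

* **(A1)** The measure $\mathbb E\sum_i\delta_{X_i}$ is not concentrated on a set $c+d\mathbb Z$.
* **(A2)** $\psi(\beta)\le1$ for some $\beta>0$.

Let $\mathcal D$ be the set of $\alpha>0$ such that $\psi$ is finite near $\alpha$ and $\rho_\alpha:=\Psi'(\alpha)\ge0$. Put $\sigma_\alpha^2=\Psi''(\alpha)$ and $\Psi^*(x)=\sup_s(sx-\Psi(s))$.

### 1.2 Previous results

Buraczewski and Maślanka [BM] assume that $N$ is deterministic, the $X_i$ are i.i.d., and $\inf_{s>0}\psi(s)<1$. They prove a law of large numbers and a central limit theorem for $\tau_u$ given $\tau_u<\infty$. For each fixed velocity $\rho=\rho_\alpha>0$, they also find the asymptotics of $\mathbb P(\tau_u=\lfloor u/\rho\rfloor)$ and of the corresponding tail. As far as I know, this remains the best local result for $\tau_u$ in this setting.

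For general reproduction laws, $\mathbb P(\tau_u<\infty)\sim ce^{-\alpha u}$ is proved in [JO, BCOP], and by Madaule [M] at zero speed. See [NZ, HZ] for subcritical trees. Chen, de Raphélis and Ma [CRM] prove a conditional central limit theorem for the generation of the all-time maximum. Their assumptions imply that $W_\alpha$ has a moment of order greater than one.

Sharp upper deviations of $M_n$ itself are due to Luo [L] and, in a moderate range, to Chataignier and Luo [CL]. Deviations of passage times for walks with positive speed are studied in [BCMZ]. For walks without branching, see [H, D].

### 1.3 New results

For $\alpha\in\mathcal D$ define a condition $L(\alpha)$ and a weight $k_\alpha$ as follows:
$$\begin{array}{lll}\text{if }\rho_\alpha>0:& L(\alpha)\text{ means }\mathbb E[W_\alpha\log_+W_\alpha]<\infty,& k_\alpha(x)=1/\rho_\alpha;\\[2pt] \text{if }\rho_\alpha=0:& L(\alpha)\text{ means }\mathbb E[W_\alpha\log_+^2W_\alpha]<\infty,& k_\alpha(x)=2x/\sigma_\alpha^2.\end{array}$$

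**Theorem 1.**

(i) *For every $\alpha\in\mathcal D$ the finite limit*
$$K(\alpha)=\lim_{m\to\infty}\psi(\alpha)^{-m}\int_0^\infty k_\alpha(x)e^{\alpha x}\,\mathbb P(\tau_x=m)\,dx$$
*exists. It is positive if and only if $L(\alpha)$ holds.*

(ii) *Let $J=[a,b]\subset\mathcal D$. Suppose that $a=b$, or that $L(a)$ and $L(b)$ both hold. Then $K$ is continuous on $J$, and for every $A$, as $n\to\infty$,*
$$\mathbb P(\tau_u=n)=\frac{K(\alpha)h(u)+o(1)(1+u)}{\sigma_\alpha\sqrt{2\pi}\,n^{3/2}}\;\psi(\alpha)^ne^{-\alpha u}\exp\Big(-\frac{(u-n\rho_\alpha)^2}{2\sigma_\alpha^2n}\Big),\tag{1.1}$$
*uniformly over $\alpha\in J$ and $u\ge0$ with $|u-n\rho_\alpha|\le A\sqrt n$.*

*Here $h(u)=u$, except when $\rho_a=0$ and $L(a)$ holds. In that case $h$ is the nondecreasing function defined in §3.5. It satisfies $h(u)\sim u$ as $u\to\infty$, and $h(0)>0$ if $N\ge1$ a.s.*

Choosing $\alpha$ with $\rho_\alpha=u/n$ gives, uniformly for $\rho_an\le u\le\rho_bn$,
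$$\mathbb P(\tau_u=n)=\frac{K(\alpha)h(u)+o(1)(1+u)}{\sigma_\alpha\sqrt{2\pi}\,n^{3/2}}\,e^{-n\Psi^*(u/n)} .$$
In the model of [BM], every $L(\alpha)$ holds and one can take $\rho_a=0$. So even there the theorem replaces a result for one velocity by an asymptotic equivalent on the whole range $0\le u\le\rho_bn$.

Write
$$\Gamma_n=\Gamma_n(\alpha,u)=\frac{u}{\sigma_\alpha\sqrt{2\pi}\,n^{3/2}}\exp\Big(-\frac{(u-n\rho_\alpha)^2}{2\sigma_\alpha^2n}\Big).$$

**Corollary 2.** *Let $\alpha\in\mathcal D$ satisfy $L(\alpha)$, and let $u\to\infty$.*

(a) *Uniformly for $|u-n\rho_\alpha|\le A\sqrt n$,*
$$\mathbb P(\tau_u\le n)\sim\frac{\mathbb P(\tau_u=n)}{1-1/\psi(\alpha)}\ \text{ if }\psi(\alpha)>1,\qquad \mathbb P(n\le\tau_u<\infty)\sim\frac{\mathbb P(\tau_u=n)}{1-\psi(\alpha)}\ \text{ if }\psi(\alpha)<1.$$

(b) *If $\psi(\alpha)=1$, then $\mathbb P(\tau_u<\infty)\sim K(\alpha)e^{-\alpha u}$ and*
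$$\sum_{n\ge1}\big|\mathbb P(\tau_u=n\mid\tau_u<\infty)-\Gamma_n(\alpha,u)\big|\to0 .$$

For $\rho_\alpha>0$, part (b) strengthens the central limit theorem of [BM] to a total variation statement. For $\rho_\alpha=0$ it shows that, conditionally, $\sigma_\alpha^2\tau_u/u^2$ converges in law to the inverse square of a standard normal variable.

The next theorem does not assume $L(\alpha)$.

**Theorem 3.** *Let $\alpha\in\mathcal D$ satisfy $\psi(\alpha)=1$ and $\rho=\rho_\alpha>0$, and put $\sigma=\sigma_\alpha$. There is a function $\mathfrak m(u)\sim u/\rho$, given in (4.5), such that, conditionally on $\tau_u<\infty$,*
$$\frac{\tau_u-\mathfrak m(u)}{\sqrt u}\Longrightarrow\mathcal N(0,\sigma^2/\rho^3).$$
*If the $X_i$ are i.i.d. and independent of $N$, then*
$$\frac u\rho-\mathfrak m(u)=\Big(\frac{\sigma^2}{\rho^3}+o(1)\Big)\frac{\mathbb E[N\min(\alpha^{-1}\log_+N,\,u)]}{\mathbb EN}+O(1).\tag{1.2}$$
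*In this case $\mathfrak m(u)$ can be replaced by $u/\rho$ if and only if $\mathbb E[N;N>t]=o((\log t)^{-1/2})$ as $t\to\infty$.*

For example, if $\mathbb E[N;N>t]\asymp(\log t)^{-\gamma}$ with $0<\gamma\le\frac12$, passage occurs earlier than $u/\rho$ by an amount of order $u^{1-\gamma}$.

As in [BM], we treat neither lattice laws nor parameters on the boundary of the domain of $\psi$.

**Sources of ideas.** The tilted law is that of Lyons [Ly]. Separating the last $m$ generations follows [BM, BDZ]. The $L\log^2L$ condition is familiar from the derivative martingale [A, C]. Proposition 5 uses an identity of Alili and Doney [AD], which Caravenna [Ca] applied to local limit theorems. Section 4 uses a Choquet–Deny argument in the style of [DL] and a WKB approximation in the spirit of Levinson's theorem.

## 2. Random walk estimates

Fix $J=[a,b]\subset\mathcal D$ and $A\ge1$. Constants $c,C>0$ are uniform in $\alpha\in J$, except where $\alpha$ is declared fixed. We often omit $\alpha$ from the notation.

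Define a law $\mathbb Q=\mathbb Q_\alpha$ of the point process with a marked index $I$ by
$$\mathbb E_\alpha f((X_j),I)=\psi(\alpha)^{-1}\,\mathbb E\sum_ie^{\alpha X_i}f((X_j),i).$$
Then $\xi=X_I$ has mean $\rho\ge0$ and variance $\sigma^2\ge c$, and $\mathbb E_\alpha e^{c|\xi|}\le C$. Let $(S_n)$ be the random walk with steps distributed as $\xi$, and let $T_x=\inf\{n:S_n>x\}$.

We use Stone's local limit theorem [S]: for each $\delta>0$, uniformly in $z\in\mathbb R$ and $\alpha\in J$,
$$\sigma\sqrt{2\pi n}\;\mathbb Q(S_n\in[z,z+\delta])=\delta e^{-(z-n\rho)^2/(2\sigma^2n)}+o(1).\tag{2.1}$$
Its Fourier proof is uniform in $\alpha$. Indeed, third moments are bounded, and by (A1) and compactness $|\mathbb E_\alpha e^{it\xi}|$ is bounded away from $1$ for $\alpha\in J$ and $t$ in a compact subset of $\mathbb R\setminus\{0\}$.

In Sections 2 and 3, functions on $[0,\infty)$ are extended by zero. For $x,y,t\ge0$ put
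$$Pf(x)=\mathbb E_\alpha f(x-\xi),\qquad p_n(x,y)=P^n1_{[y,y+1]}(x)=\mathbb Q(T_x>n,\ x-S_n\in[y,y+1]),$$
$$w(y)=\min(1+y,1/\rho),\qquad \ell_t(x)=\min\Big(1,\frac{1+x}{1+t}\Big),\qquad r_n=\rho+n^{-1/2}.$$
Define measures on $[0,\infty)$ by
$$b_n^+(dz)=\mathbb Q(S_n\in dz,\ S_n>S_k\text{ for }0\le k<n),\qquad b_n^-(dt)=\mathbb Q(-S_n\in dt,\ T_0>n).$$
Then $U^+=\sum_{n\ge0}b_n^+$ is the renewal measure of the strict ascending ladder heights. By time reversal, $U^-=\sum_{n\ge0}b_n^-$ is that of the weak descending ones. Splitting a path at its first maximum gives
$$P^nf(x)=\sum_{j=0}^n\int_{[0,x]}b^+_{n-j}(dz)\int b_j^-(dt)\,f(x-z+t).\tag{2.2}$$
Since $\psi$ is nondecreasing on $J$,
$$b^-_{j,\alpha}(dt)=e^{-(\alpha-a)t}\big(\psi(a)/\psi(\alpha)\big)^j\,b^-_{j,a}(dt)\le b^-_{j,a}(dt).\tag{2.3}$$

**Lemma 4.** *For $x,y,t\ge0$ and $n\ge1$:*

(a) *$U^+[t,t+1]\le C$ and $U^-[t,t+1]\le Ce^{-c\rho t}$.*

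(b) *$\sum_{k\ge0}p_k(x,y)\le Cw(y)\ell_y(x)$.*

(c) *$\mathbb Q(T_x>n)\le C(1+x)n^{-1/2}$ and $\mathbb Q(\min_{k\le n}S_k\ge-y)\le C(1+y)r_n$.*

(d) *$p_n(x,y)\le Cn^{-1/2}r_n\,\ell_{\sqrt n}(x)\,w(y)$.*

*Proof.* (a) There is $\delta>0$ with $\mathbb Q_\alpha(\xi>\delta)\ge\delta$ on $J$, so $U^+[0,1]\le C$. By (2.3), $U^-[0,1]\le C$. The Markov property gives $U^+[t,t+1]\le C$ and $U^-[t,t+1]\le C\,\mathbb Q(\inf_kS_k\le-t)$. For small $c$, Taylor's formula gives $\mathbb E_\alpha e^{-c\rho\xi}\le1$. So the last probability is at most $e^{-c\rho t}$.

(b) By (2.2), the sum equals $\int_{[0,x]}U^+(dz)\,U^-[y-x+z,y-x+z+1]$. Integrating first in $z$ bounds this by $CU^-[0,y+1]\le Cw(y)$, which suffices if $y\le2x$. If $y>2x$, part (a) gives the bound $C(1+x)e^{-c\rho y/2}\le C(1+x)w(y)/(1+y)$.

(c) Let $\mathbf e$ be an independent time with $\mathbb Q(\mathbf e\ge k)=s^k$, where $s=e^{-1/n}$. Split at the last ascending ladder epoch up to $\mathbf e$ and use the Sparre Andersen identity [F, XII.7]:
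$$\tfrac12\mathbb Q(T_x>n)\le\mathbb Q(T_x>\mathbf e)\le U^+[0,x]\exp\Big(-\sum_{k\ge1}\frac{s^k}k\mathbb Q(S_k>0)\Big).$$
The Berry–Esseen bound $\mathbb Q(S_k>0)\ge\frac12-Ck^{-1/2}$ gives the first estimate.

For descending ladder epochs use $\mathbb Q(S_k\le0)\ge\frac12-Ck^{-1/2}-C\rho\sqrt k$. The same argument bounds the second probability by $C(1+y)n^{-1/2}e^{C\rho\sqrt n}$. Apply this at time $\min(n,\lceil\rho^{-2}\rceil)$.

(d) We may take $n\ge3$. Divide the steps into three nearly equal blocks. The partial sums of the first block must stay at most $x$. Those of the reversed last block must stay at least $-y-1$. Given these two blocks, the sum of the middle block must lie in a unit interval. Apply (c), (2.1) and $\min(1,(1+y)r_n)\le r_nw(y)$. ∎

If $u\ge0$ and $|u-n\rho|\le A\sqrt n$, then $r_n\le u/n+(A+1)n^{-1/2}$. Hence
$$n^{-1/2}r_n\ell_{\sqrt n}(u)\le\frac{C(1+u)}{n^{3/2}},\qquad p_k(u,y)\le\frac{C(1+u)}{n^{3/2}}\,w(y)\quad(k\ge n/3).\tag{2.4}$$

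For $z\ge0$ we have $\mathbb Q(S_{T_0}>z)=\int U^-(dt)\,\mathbb Q(\xi>z+t)\le Ce^{-cz}$. By (2.3) and dominated convergence, $\mu_\alpha=\mathbb E_\alpha S_{T_0}$ is continuous and positive on $J$. Put
$$H(x)=H_\alpha(x)=U^-[0,x]/\mu_\alpha .$$
If $\rho>0$, Wald's identity gives $U^-[0,\infty)=\mathbb E_\alpha T_0=\mu/\rho$. If $\rho=0$, the Wiener–Hopf factorisation shows that the product of the two mean ladder heights is $\sigma^2/2$, and the renewal theorem applies. So for fixed $\alpha$,
$$H(x)\sim k_\alpha(x)\ \ (x\to\infty),\qquad H\asymp w .\tag{2.5}$$
For $z\ge0$,
$$\mathbb E_\alpha U^-[0,z+\xi]=\sum_{j\ge0}\big(\mathbb Q(T_0=j+1)+b^-_{j+1}[0,z]\big)=U^-[0,z].$$
Consequently
$$\int_0^\infty H\,Pf=\int_0^\infty Hf\qquad(f\ge0).\tag{2.6}$$

Call a sequence $(n,\alpha_n,u_n)$ *admissible* if $n\to\infty$ (possibly along a subsequence), $\alpha_n\to\alpha$ in $J$, $u=u_n\to\infty$, and $|u-n\rho_{\alpha_n}|\le A\sqrt n$. Along such a sequence, the walk, the operators and $\Gamma_n$ are taken with parameter $\alpha_n$. Note that $\Gamma_n\asymp un^{-3/2}$.

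**Proposition 5.** *Let $m$ be fixed, and let $f$ be a Borel function that is continuous almost everywhere and satisfies $|f(x)|\le Ce^{-cx}$. Along every admissible sequence,*
$$\Gamma_n^{-1}P^{n-m}f(u)\to\int_0^\infty fH_\alpha.$$

*Proof. Step 1.* Let $\nu(z)$ be the number of strict ascending ladder heights in $[0,z)$, counting $0$. The identity of [AD] is
$$b_k^+(dz)=k^{-1}\,\mathbb E_\alpha[\nu(S_k);S_k\in dz],\qquad z>0.\tag{2.7}$$
Here is a proof. Fix $k$ steps with sum $z>0$ and maximal partial sum $\bar S$, and extend them periodically in both directions. The cyclic shift ending at $i\in\{1,\dots,k\}$ ends at a strict maximum exactly when $S_i>S_l$ for all integers $l<i$. Since $\max_{l\le0}S_l=\bar S-z$, the number of such shifts is the number of ladder heights in $(\bar S-z,\bar S]$. Reversing the order of the completed ladder excursions preserves the law and $S_k$, and turns this number into $\nu(z)$. Averaging over shifts gives (2.7).

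*Step 2.* Fix $j$ and an interval $B\subset[0,L]$, and put $k=n-j$. We claim that
$$\Gamma_n^{-1}b_k^+(u-B)\to|B|/\mu_\alpha.\tag{2.8}$$
On $\{S_k\in u-B\}$ we have
$$|\nu(S_k)-u/\mu_{\alpha_n}|\le\Delta:=|\nu(u-L)-u/\mu_{\alpha_n}|+|\nu(u)-u/\mu_{\alpha_n}|.$$
Bernstein's inequality for sums of ladder increments gives $\|\Delta\|_8\le C\sqrt u$. By (2.1) and (2.7), it suffices to show that $\mathbb E_{\alpha_n}[\Delta;S_k\in u-B]=o(un^{-1/2})$.

If $u\ge n^{1/4}$, Hölder's inequality gives the sufficient bound $C\sqrt u\,n^{-7/16}$.

Suppose $u<n^{1/4}$. On $\{T_u\le k/2\}$, $\Delta$ is determined by the first $\lfloor k/2\rfloor$ steps. So this event contributes at most $C\sqrt u\,n^{-1/2}$. By Lemma 4(c) and (2.1),
$$\mathbb Q(T_u>k/2,\ S_k\in u-B)\le Cu/n\le Cn^{-3/4}.$$
By Hölder's inequality the remaining contribution is at most $C\sqrt u\,n^{-21/32}$. This proves (2.8).

*Step 3.* Apply (2.2) to $P^{n-m}1_B(u)$ and divide by $\Gamma_n$. By (2.8) and (2.3), the term with fixed index $j$ tends to $\mu_\alpha^{-1}\int_Bb^-_{j,\alpha}[0,y]\,dy$. By (2.4), the terms with $j\le n/2$ are dominated by $Cb^-_{j,a}[0,L]$, which is summable.

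For $j>n/2$, Lemma 4(d) gives $b_j^-[0,L]\le Cr_n/n$. Since $U^+[u-L,u]\le C$, these terms total at most $Cr_n/(n\Gamma_n)\le C(n^{-1/2}+u^{-1})\to0$.

This proves the proposition for $f=1_B$. Approximation from above and below by step functions, with (2.4) to control the tail, gives the general case. ∎

## 3. Proof of Theorem 1 and Corollary 2

### 3.1 One-step inequalities and the upper bound

For real $x$ let $\phi(x)=\mathbb P(\tau_x<\infty)$ and $F_n(x)=\mathbb P(\tau_x\ge n)$, so that $F_\infty=1-\phi$. The sum of $e^{\beta\cdot\text{position}}$ over generation $n$ is a supermartingale by (A2). Hence $\phi(x)\le e^{-\beta x}$, and each nonempty generation has a highest particle.

For $x\ge0$ and $1\le n\le\infty$ put
$$\Pi_n(x)=\prod_{j\ne I}F_n(x-X_j),\qquad R_nf(x)=\mathbb E_\alpha[\Pi_n(x)f(x-\xi)].$$
Write $\Pi=\Pi_\infty$, $R=R_\infty$ and $D=P-R$. The function $\Pi(x)$ is nondecreasing in $x$, and
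$$1-\Pi(x)\le Z(x):=\min(1,e^{-\beta x}W_\beta).$$

For $n\ge1$ let $g_n(x)=g_n^\alpha(x)=\psi(\alpha)^{-n}e^{\alpha x}\,\mathbb P(\tau_x=n)$.

If $\tau_x=n+1$, the subtree of some child crosses level $x$ after exactly $n$ steps, and no other subtree crosses earlier. Conversely, $\tau_x=n+1$ if one subtree crosses after exactly $n$ steps and the others never cross. Therefore
$$Rg_n\le g_{n+1}\le R_ng_n\le Pg_n .\tag{3.1}$$
Also $g_1(x)\le\mathbb Q(\xi>x)\le Cf_0(x)$, where $f_0(x)=e^{-cx}$. Thus
$$g_m(x)\le\mathbb Q(T_x=m),\qquad g_m\le CP^{m-1}f_0.\tag{3.2}$$
For fixed $m$, this gives $g_m(x)\le C_me^{-cx}$. Moreover $g_m$ is continuous almost everywhere, because $\mathbb P(\tau_x=m)$ is a difference of monotone functions of $x$.

By (3.1) and (2.6), $K_m(\alpha):=\int g_mH$ is nonincreasing in $m$. By (3.2), $\int_0^Lg_m\to0$ for every $L$. So (2.5) shows that the limit $K(\alpha)$ in Theorem 1 exists and equals $\lim_mK_m(\alpha)$.

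Along an admissible sequence, $g_n(u)\le P^{n-m}g_m^{\alpha_n}(u)$, and $|g_m^{\alpha_n}-g_m^\alpha|\le o(1)e^{-cx/2}$ by the definition of $g_m$. Applying Proposition 5 and letting $m\to\infty$ gives
$$\limsup g_n(u)/\Gamma_n\le K(\alpha).\tag{3.3}$$
No condition $L$ has been used so far.

### 3.2 The lower bound

In this subsection assume $L(a)$ and $L(b)$. For integers $i\ge0$ put
$$d_i=\sup_{\alpha\in J}\,w_\alpha(i)\,\mathbb E_\alpha\Big[Z(i)\Big(2+\frac{|\xi|}{1+i}\Big)\Big].$$
We first show that $\sum_id_i<\infty$.

Let $q_s(i)=\mathbb E[W_sZ(i)]$. Separating the event $|\xi|>1+i$ gives $d_i\le C\sup_\alpha w_\alpha(i)q_\alpha(i)+Ce^{-ci}$. If $a<b$, convexity gives $q_\alpha\le q_a+\frac{\alpha-a}{b-a}q_b$. Also $w_\alpha\le w_a$, and $(\alpha-a)w_\alpha\le C$ because $\rho_\alpha\ge c(\alpha-a)$. So in all cases
$$d_i\le C\big(w_a(i)q_a(i)+w_b(i)q_b(i)+e^{-ci}\big).$$
Finally,
$$q_s(i)\le\mathbb E[W_s;W_s>e^{\beta i/2}]+e^{-\beta i/2}\psi(\beta),$$
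so $L(s)$ implies $\sum_iw_s(i)q_s(i)<\infty$.

It follows that $\omega(t):=\sum_id_i\ell_t(i)$ is bounded and tends to $0$ as $t\to\infty$. From the definition of $d_i$,
$$w(i)\,\mathbb E_\alpha[Z(i)\,\ell_t(i+1-\xi)]\le d_i\,\ell_t(i).\tag{3.4}$$

**Lemma 6.** *Along an admissible sequence, for fixed $m$, all large $n$ and all $y\ge0$,*
$$(P^{n-m}-R^{n-m})1_{[y,y+1]}(u)\le C\,\Gamma_n\,w(y)\big(\omega(y)+\omega(u\wedge\sqrt n)\big).$$
*The constant $C$ does not depend on $m$.*

*Proof.* On nonnegative functions,
$$P^{n-m}-R^{n-m}=\sum_{k+j=n-m-1}R^kDP^j\le\sum_{k+j=n-m-1}P^kDP^j.$$

Consider first $k\ge n/3$. For $x\in[i,i+1]$, raising the starting point to $i+1$ gives
$$DP^j1_{[y,y+1]}(x)\le\mathbb E_\alpha[Z(i)\,P^j1_{[y,y+2]}(i+1-\xi)].$$
Bound $p_k(u,i)$ by (2.4), sum over $j$ by Lemma 4(b), and use (3.4). These terms total at most
$$C\Gamma_nw(y)\sum_iw(i)\,\mathbb E_\alpha[Z(i)\ell_y(i+1-\xi)]\le C\Gamma_nw(y)\,\omega(y).$$

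If $k<n/3$, then $j\ge n/3$ for large $n$. Bound $P^j$ by Lemma 4(d), sum over $k$ by Lemma 4(b), and use (3.4). These terms total at most
$$Cn^{-1/2}r_n\,w(y)\sum_id_i\,\ell_i(u)\,\ell_{\sqrt n}(i).$$
Checking the cases $u\ge s$ and $u<s$ shows that $\ell_i(u)\ell_s(i)\le\ell_s(u)\ell_{u\wedge s}(i)$. Take $s=\sqrt n$ and apply (2.4). ∎

Let $\bar g_m(y)=\sup_{[y,y+1]}g_m^\alpha$. Since $g_n\ge R^{n-m}g_m$, Proposition 5, Lemma 6 and dominated convergence give
$$\liminf g_n(u)/\Gamma_n\ge K_m(\alpha)-C\sum_{y=0}^\infty\omega(y)\,w_\alpha(y)\,\bar g_m(y).\tag{3.5}$$
The function $e^{cx}P^{m-1}f_0(x)$ is nondecreasing. Hence $\bar g_m(y)\le C\inf_{[y+1,y+2]}P^{m-1}f_0$. For the fixed limit $\alpha$, (2.5) and (2.6) then give
$$\sum_yw(y)\bar g_m(y)\le C\int HP^{m-1}f_0=C\int Hf_0$$
for all $m$. By (3.2), $\bar g_m(y)\to0$ for each $y$. Since $\omega(y)\to0$, the sum in (3.5) tends to $0$ as $m\to\infty$. With (3.3), this proves
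$$g_n(u)/\Gamma_n\to K(\alpha)\quad\text{along every admissible sequence.}\tag{3.6}$$

Continuity of $K$ follows. Given $\alpha_k\to\alpha$, use (3.6) to choose $n_k\uparrow\infty$ such that, with $u_k=n_k\rho_{\alpha_k}+\sqrt{n_k}$, the ratio in (3.6) is within $1/k$ of $K(\alpha_k)$. The sequence $(n_k,\alpha_k,u_k)$ is admissible, so $K(\alpha_k)\to K(\alpha)$.

### 3.3 $L(\alpha)$ implies $K(\alpha)>0$

Take $J=\{\alpha\}$ and $\delta\in(0,1)$ with $\mathbb P(M_1>\delta)>0$. With positive probability, $M_k>M_{k-1}+\delta$ for all $1\le k\le m$. On this event, $\tau_x=m$ for every $x\in[M_{m-1},M_{m-1}+\delta]$.

Hence there are $y\ge(m-1)\delta$ and $\eta>0$ such that $g_m\ge\eta1_B$, where $B=[y,y+\delta/2]$. By (3.1), (3.6), Proposition 5 and Lemma 6,
$$K(\alpha)\ge\eta\Big(\int_BH-Cw(y)\omega(y)\Big).$$
By (2.5), this is positive when $m$ is large.

### 3.4 $K(\alpha)>0$ implies $L(\alpha)$

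Fix $\alpha$ with $K=K(\alpha)>0$. Since $\xi$ is nondegenerate, there are $v>v'>\rho$ with $p:=\mathbb P(M_1>v)>0$. Put $t_m=v'm$ if $\rho>0$. If $\rho=0$, put $t_m=B\sqrt m$ with $B$ large. We claim that for large $m$,
$$\int_{2m^{1/4}}^{t_m}g_mH\ge K/2.\tag{3.7}$$

By (3.2) and Lemma 4(d), $g_m(z)\le C(1+z)/m$. So the integral over $[0,2m^{1/4}]$ tends to $0$.

Let $T=\inf\{j:z+S_j<0\}$ and $k=m-1$. By (3.2) and time reversal,
$$\int_{t_m}^\infty g_mH\le C\int_0^\infty f_0(z)\,\mathbb E_\alpha[H(z+S_k);\ z+S_k>t_m,\ T>k]\,dz.$$
If $\rho>0$, then $H$ is bounded and this tends to $0$ by the law of large numbers. If $\rho=0$, optional stopping and Lemma 4(c) give
$$\mathbb E_\alpha[(z+S_k)^2;T>k]\le z^2+\sigma^2\,\mathbb E_\alpha(T\wedge k)\le z^2+C(1+z)\sqrt k .$$
Since $H(x)\le Cx^2/t_m$ for $x>t_m$, the integral is at most $C/B$. As $K_m\ge K$, (3.7) follows.

Let $k_m=\lceil(t_m+2m^{1/4})/v\rceil$, which is less than $m$ for large $m$. We have $\mathbb P(M_{k_m}>vk_m)\ge p^{k_m}\ge e^{-C_1t_m}$ for some $C_1$. Thus
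$$F_m(x)\le1-e^{-C_1t_m}\qquad(x\le t_m+2m^{1/4}).$$
Define
$$N_m=\#\{j:|X_j|\le m^{1/4}\},\qquad E_m=\{|\xi|\le m^{1/4},\ N_m\ge1+e^{C_1t_m}\}.$$
On $E_m$, for $2m^{1/4}\le z\le t_m$, we have $\Pi_m(z+\xi)\le1/e$ and $H(z+\xi)\ge H(z/2)\ge cH(z)$. By (3.1), (2.6) and (3.7),
$$K_m-K_{m+1}\ge\int_0^\infty g_m(z)\,\mathbb E_\alpha\big[H(z+\xi)(1-\Pi_m(z+\xi))\big]\,dz\ge cK\,\mathbb Q(E_m).$$
Therefore $\sum_m\mathbb Q(E_m)<\infty$.

Given the point process, the conditional probability that $|\xi|\le m^{1/4}$ is at most $N_me^{\alpha m^{1/4}}/W_\alpha$. So for large $m$,
$$\mathbb Q\big(\log W_\alpha>(C_1+2)t_m\big)\le\mathbb Q(E_m)+\mathbb Q(|\xi|>m^{1/4})+e^{-t_m}.$$
The right side is summable. This gives $\mathbb E_\alpha\log_+W_\alpha<\infty$ if $\rho>0$, and $\mathbb E_\alpha\log_+^2W_\alpha<\infty$ if $\rho=0$. That is $L(\alpha)$, and part (i) is proved.

If $a=b$ and $L(a)$ fails, then $K(a)=0$, and (3.6) follows from (3.3). So (3.6) holds under either hypothesis of (ii).

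### 3.5 Bounded levels

By passing to subsequences, it suffices to prove (1.1) when $u\to\infty$ and when $u$ is bounded. The first case is (3.6), once we know that $h(u)\sim u$.

In the second case $\rho_a=0$ and $\alpha-a=O(n^{-1/2})$. Taylor's formula gives
$$\psi(\alpha)^ne^{-\alpha u}e^{-(u-n\rho_\alpha)^2/(2\sigma_\alpha^2n)}\sim\psi(a)^ne^{-au},$$
so we may fix $\alpha=a$.

Let $V(x)=\mu_aU^+[0,x]$. Then $V\asymp1+x$ and $V(x)\sim x$. Also $PV=V$, by the computation preceding (2.6) with the two ladder processes exchanged. So $R^lV$ decreases in $l$. When $L(a)$ holds, define
$$h=\lim_{l\to\infty}R^lV.$$

*Properties of $h$.* The function $h$ is nondecreasing and $Rh=h$. Since $DV\le Cd_i$ on $[i,i+1]$, Lemma 4(b) gives
$$0\le V(x)-h(x)\le\sum_kP^kDV(x)\le C(1+x)\,\omega(x).$$
Hence $h(x)\sim x$.

Suppose $N\ge1$ a.s. If $M_1\ge0$ a.s., then (A2) forces a single child at $0$, contrary to (A1). So $\mathbb Q(M_1<-\delta)>0$ for some $\delta>0$. On this event $\Pi(x)\ge\prod_j(1-e^{\beta X_j})>0$ for $x\ge0$. Thus $h(x)=Rh(x)\ge c\,h(x+\delta)$, and iteration gives $h(0)>0$.

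*Convergence.* It remains to show that $f_n:=\sigma\sqrt{2\pi}\,n^{3/2}g_n$ converges to $K\lim_lR^lV$ uniformly on each $[0,L]$. This argument also covers $K=0$.

By (3.2) and Lemma 4(d), $f_n\le CV$. Since $a$ minimises $\psi$, we have $\psi(a)\le1$. Summing over generations therefore gives $F_n-F_\infty\le Cn^{-1/2}$. So, uniformly in $x\ge0$,
$$\Pi_n(x)-\Pi(x)\le\min\Big(1,\sum_j\min(Cn^{-1/2},e^{\beta X_j})\Big)\to0\quad\text{a.s.}$$
Hence $(R_n-R)V\le o(1)V$, and $(R_n^l-R^l)V\le o(1)V$ for fixed $l$. By (3.1), $R^lg_n\le g_{n+l}\le R_n^lg_n$. Thus $f_{n+l}-R^lf_n\to0$ uniformly on $[0,L]$.

Given $\eta>0$, (3.6) provides $x_0$ such that, for all large $n$,
$$|f_n-KV|\le\eta V+C_\eta1_{[0,x_0]}+CV1_{(n^{1/4},\infty)}.$$
Applying $R^l\le P^l$ gives
$$\limsup_n\ \sup_{[0,L]}|f_n-KR^lV|\le\eta V(L)+C_\eta\,\mathbb Q(T_L>l).$$
Let $l\to\infty$ and then $\eta\to0$. The sequence $(f_n)$ is uniformly Cauchy on $[0,L]$ and has the asserted limit. This proves Theorem 1. ∎

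### 3.6 Proof of Corollary 2

(a) We have $\mathbb P(\tau_u=k)=\psi(\alpha)^ke^{-\alpha u}g_k(u)$. By (3.6), $g_{n+j}(u)\sim g_n(u)$ for each fixed $j\in\mathbb Z$. By (3.2) and (2.4), $g_k(u)\le Cg_n(u)$ for $k\ge n/3$. When $\psi(\alpha)>1$, the terms with $k<n/3$ are negligible because $g_k\le1$. Sum the geometric series by dominated convergence.

(b) On the window $\{n:|u-n\rho|\le A\sqrt n\}$, (3.6) gives $g_n(u)=(K+o(1))\Gamma_n$ uniformly. By (3.2), the sum of $g_n(u)$ outside the window is at most the probability that $T_u$ lies outside it. By the Kolmogorov and Chebyshev inequalities this is $O(A^{-2})$.

The same bound holds for the passage time of Brownian motion with drift $\rho$ and variance $\sigma^2$, whose density is $t\mapsto\Gamma_t$. This density is unimodal and its maximum tends to $0$. So its sums and integrals over intervals differ by $o(1)$. Letting $A\to\infty$ gives $\sum_n|g_n(u)-K\Gamma_n|\to0$ and $\sum_n\Gamma_n\to1$. ∎

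## 4. Proof of Theorem 3

Fix $\alpha$ as in the theorem and take $\beta=\alpha$. For all real $x$ put $G(x)=e^{\alpha x}\phi(x)\in(0,1]$.

Given a level, call a particle *successful* if it or one of its descendants lies above that level. For $x\ge0$, let $\kappa(x)$ be the probability, given $\tau_x<\infty$, that the root has at least two children successful for level $x$. Conditioning on the first generation gives
$$(1-\kappa(x))\,G(x)=\mathbb E_\alpha[\Pi(x)G(x-\xi)],\qquad G(x)\le\mathbb E_\alpha G(x-\xi)\qquad(x\ge0).\tag{4.1}$$
Write $\|f\|=\sum_{i\ge0}\sup_{[i,i+1]}|f|$.

### 4.1 Regularity of $G$

**Lemma 7.** *For every $\epsilon>0$,*
$$G(x)\ge c_\epsilon e^{-\epsilon x},\qquad G(x-z)\le C_\epsilon e^{\epsilon z^+}G(x)\qquad(x\ge0,\ z\in\mathbb R).\tag{4.2}$$
*Moreover $\|\kappa\|<\infty$, and $G(x+z)/G(x)\to1$ as $x\to\infty$, locally uniformly in $z$.*

*Proof.* We may take $\epsilon$ small. Since $\Pi(x)\uparrow1$ and $\rho>0$, we can choose $x_0>B>0$ so that the measure
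$$\mathbb E_\alpha[\Pi(x_0)e^{\epsilon\xi};\ \xi\in dz,\ |\xi|\le B]$$
has mass greater than one and positive first moment. Let $\xi'$ have the normalised law. By (4.1), $e^{\epsilon x}G(x)$ is superharmonic on $[x_0,\infty)$ for the walk with steps $-\xi'$. Stopping this walk when it enters $[x_0-B,x_0)$ proves the first bound.

For $z\ge0$, the branching property at time $\tau_{x-z}$ gives $G(x)\ge G(x-z)G(z)$. This proves the second bound for $z\ge0$.

For $t>0$, (4.1) and optional stopping give $G(x+t)\le\mathbb E_\alpha G(x-O_t)$, where $O_t=S_{T_t}-t$. By Lemma 4(a) and the exponential tail of $S_{T_0}$, the variables $O_t$ have uniformly exponential tails. Hence $G(x+t)\le CG(x)$, which completes (4.2).

Let $W^*=W_\alpha+W_{\alpha+\epsilon}$. By (4.2), $\Phi:=\sum_i\phi(x-X_i)\le C\phi(x)W^*$. Since $\kappa(x)\phi(x)\le\mathbb E\min(1,\Phi^2)$,
$$\kappa(x)\le C\,\mathbb E\Big[W^*\min\Big(\phi(x)W^*,\frac1{\phi(x)W^*}\Big)\Big].$$
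We have $\phi(x+t)\le Ce^{-\alpha t}\phi(x)$ for $x,t\ge0$. So the minimum is at most $Ce^{-\alpha|x-x^*|}$, where $x^*=\inf\{x\ge0:\phi(x)W^*\le1\}$. Thus $\|\kappa\|\le C\,\mathbb EW^*<\infty$.

Finally let $x_n\to\infty$. By (4.2) and Helly's theorem, along a subsequence $G(x_n+z)/G(x_n)$ converges pointwise to some $f(z)$. Here $f(0)=1$, $f$ is bounded on $[0,\infty)$, and $e^{-\alpha z}f(z)$ is monotone. Dominated convergence in (4.1) gives $f(z)=\mathbb E_\alpha f(z-\xi)$.

By Deny's theorem [De], for non-arithmetic $\xi$, every nonnegative locally integrable solution of this equation is almost everywhere a linear combination of the functions $e^{\gamma z}$ with $\mathbb E_\alpha e^{-\gamma\xi}=1$. There is at most one such $\gamma\ne0$, and it is positive because $\rho>0$. Boundedness excludes it. Monotonicity now gives $f\equiv1$ and local uniformity. ∎

### 4.2 A level-dependent tilt

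Put $\Theta_x(\lambda)=\log\mathbb E_\alpha[\Pi(x)e^{\lambda\xi}]$. Choose $\bar\lambda>0$ with $\mathbb E_\alpha e^{3\bar\lambda|\xi|}<\infty$ and $\Psi'(\alpha-\bar\lambda)>0$. As $x\to\infty$, $\Theta_x(\lambda)$ increases to $\Psi(\alpha+\lambda)$. The convergence is uniform on $[-\bar\lambda,\bar\lambda]$, together with three derivatives.

Hence there are $x_1,\theta_0>0$ such that, for $x\ge x_1$ and $|\theta|\le\theta_0$, the equation
$$\Theta_x(\lambda_\theta(x))=\theta\tag{4.3}$$
has a unique solution in $(-\bar\lambda,\bar\lambda)$. It is nonincreasing in $x$ and tends to $0$ as $(x,\theta)\to(\infty,0)$. Differentiating (4.3) gives, uniformly in $x\ge x_1$,
$$\lambda_\theta(x)=\lambda_0(x)+\frac\theta{\bar\rho(x)}-\frac{\theta^2}2s(x)+O(|\theta|^3).\tag{4.4}$$
Here $\bar\rho(x)=\Theta_x'(\lambda_0(x))\to\rho$, and $s$ is a bounded function with $s(x)\to\sigma^2/\rho^3$. Define
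$$\mathfrak m(u)=\int_{x_1}^u\frac{dx}{\bar\rho(x)}.\tag{4.5}$$

Let $u>y\ge x_1$. On $\{\tau_u<\infty\}$, start at the root and repeatedly move to the successful child, as long as it is unique. Stop at the first particle with position at least $u-y$. Let $\mathcal A$ be the event that such a particle is reached, and let $\zeta$ be its generation.

**Lemma 8.** *As $y\to\infty$ and $\theta\to0$, uniformly in $u>y$,*
$$\mathbb E[e^{-\theta\zeta};\mathcal A\mid\tau_u<\infty]=(1+o(1))\exp\Big(-\int_y^u(\lambda_\theta-\lambda_0)\,dx\Big).$$

*Proof.* Take independent marked point processes with law $\mathbb Q$. Let $Y_k=u-S_k$, and let $\Pi^{(k)}$ be the product $\Pi$ belonging to step $k+1$. Write $\zeta$ also for $\inf\{k:Y_k\le y\}$. Successive conditioning gives
$$e^{\alpha u}\,\mathbb E[e^{-\theta\zeta};\mathcal A]=\mathbb E_\alpha\Big[e^{-\theta\zeta}G(Y_\zeta)\prod_{k<\zeta}\Pi^{(k)}(Y_k)\Big].\tag{4.6}$$
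Iterating (4.1) gives
$$G(u)=\mathbb E_\alpha\Big[G(Y_\zeta)\prod_{k<\zeta}\frac{\Pi^{(k)}(Y_k)}{1-\kappa(Y_k)}\Big].\tag{4.7}$$
Indeed, the remainder after $n$ iterations is at most $(1-\sup_{x>y}\kappa(x))^{-n}\,\mathbb Q(S_n<u-y)$. For large $y$ this tends to $0$ by Chernoff's bound.

*Change of measure.* Put $\tilde\lambda(x)=\lambda_\theta(x\vee y)$ and $\Lambda(x)=\int_y^x\tilde\lambda$ for $x\in\mathbb R$. For $x>y$ define $\chi(x)$ so that the weight
$$\Pi(x)\exp\big(\Lambda(x)-\Lambda(x-\xi)-\theta-\chi(x)\big)\tag{4.8}$$
has $\mathbb Q$-mean one. Set $\chi(x)=0$ for $x\le y$. By (4.3) and the monotonicity of $\tilde\lambda$,
$$|e^{\chi(x)}-1|\le C\,\mathbb E_\alpha\big[e^{\bar\lambda|\xi|}|\xi|\,|\tilde\lambda(x)-\tilde\lambda(x-\xi)|\big].$$
Monotonicity also gives $\|\tilde\lambda-\tilde\lambda(\cdot-\xi)\|\le2(|\xi|+2)\sup|\tilde\lambda|$. Since $\sup|\tilde\lambda|\to0$, we obtain $\|\chi\|\to0$.

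Let $\widehat{\mathbb E}$ refer to the chain $(Y_k)$ whose step from $x>y$ is weighted by (4.8). These weights are eventually at most $2e^{\bar\lambda|\xi|}$, and they tend to $1$ almost surely, uniformly in $x>y$. So eventually the steps have uniformly exponential tails and satisfy $\widehat{\mathbb E}e^{-c\xi}\le1-c'$ for some $c,c'>0$.

It follows that $\zeta<\infty$ a.s. By the exponential Markov inequality and the strong Markov property, the expected number of visits to any unit interval before $\zeta$ is at most $C$, from any starting point. This has two consequences.

First, $y-Y_\zeta$ has uniformly exponential tails. By Lemma 7, $e^{\Lambda(Y_\zeta)}G(Y_\zeta)/G(y)\to1$ in $L^2$.

Second, for $f\ge0$, expanding the product and using the Markov property gives
$$\widehat{\mathbb E}\prod_{k<\zeta}(1+f(Y_k))\le\sum_{j\ge0}(C\|f\|)^j.$$
Take $f=(e^{2|\chi|}(1-\kappa)^{-2}-1)1_{(y,\infty)}$, for which $\|f\|\to0$. Then both $\prod_{k<\zeta}e^{\chi(Y_k)}$ and $\prod_{k<\zeta}e^{\chi(Y_k)}/(1-\kappa(Y_k))$ tend to $1$ in $L^2$.

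*Conclusion.* The increments of $\Lambda$ in (4.8) telescope. So (4.6) equals
$$e^{-\Lambda(u)}\,\widehat{\mathbb E}\Big[e^{\Lambda(Y_\zeta)}G(Y_\zeta)\prod_{k<\zeta}e^{\chi(Y_k)}\Big]=(1+o(1))\,G(y)\,e^{-\int_y^u\lambda_\theta}.$$
In the same way, with $\theta=0$, (4.7) equals $(1+o(1))G(y)e^{-\int_y^u\lambda_0}$. Divide the two expressions. ∎

### 4.3 The central limit theorem

Take $y=u^{1/4}$. Lemma 8 with $\theta=0$ gives $\mathbb P(\mathcal A\mid\tau_u<\infty)\to1$. With $\theta=t/\sqrt u$, Lemma 8 and (4.4) give
$$\mathbb E\big[e^{-t(\zeta-\mathfrak m(u))/\sqrt u};\mathcal A\mid\tau_u<\infty\big]\to e^{t^2\sigma^2/(2\rho^3)}\qquad(t\in\mathbb R).$$
This is the central limit theorem for $\zeta$.

On $\mathcal A$, given that the last particle is at $u-x$, the remaining time $\tau_u-\zeta$ has the law of $\tau_x$ given $\tau_x<\infty$. It vanishes if $x<0$. For $0\le x\le y$, (3.2) and (4.2) give
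$$\mathbb P(\tau_x>k\mid\tau_x<\infty)\le\frac{\mathbb Q(S_k\le y)}{G(x)}\le Ce^{Cy-ck}.$$
Taking $k=\lceil u^{1/3}\rceil$ shows that $(\tau_u-\zeta)/\sqrt u\to0$ in conditional probability. This proves the first assertion of Theorem 3.

### 4.4 Independent displacements

Suppose the $X_i$ are i.i.d. copies of $X$, independent of $N$. Under $\mathbb Q$, $N$ is size-biased, the unmarked displacements are i.i.d. copies of $X$, and $\xi$ is independent of these and of $N$. Hence
$$\Theta_x(\lambda)=\Psi(\alpha+\lambda)+\log(1-q(x)),\qquad q(x)=1-\mathbb E_\alpha\big(1-\mathbb E\phi(x-X)\big)^{N-1}.$$
Therefore $\lambda_0(x)=(1/\rho+o(1))q(x)$ and $\bar\rho(x)=\Psi'(\alpha+\lambda_0(x))$. This gives
$$\frac1\rho-\frac1{\bar\rho(x)}=\Big(\frac{\sigma^2}{\rho^3}+o(1)\Big)q(x).$$
By (4.2), $c_\epsilon e^{-(\alpha+\epsilon/2)x}\le\mathbb E\phi(x-X)\le Ce^{-\alpha x}$. So for each small $\epsilon>0$,
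$$\mathbb Q(N>e^{(\alpha+\epsilon)x})-C_\epsilon e^{-\epsilon x}\le q(x)\le\mathbb Q(N>e^{(\alpha-\epsilon)x})+C_\epsilon e^{-\epsilon x}.$$
Integrating, and then taking $\epsilon$ arbitrarily small, proves (1.2).

The centring $u/\rho$ is valid exactly when $u/\rho-\mathfrak m(u)=o(\sqrt u)$. By (1.2), this means $\int_0^u\mathbb Q(N>e^{\alpha x})\,dx=o(\sqrt u)$. The integrand is monotone, so this is equivalent to $\mathbb Q(N>e^{\alpha x})=o(x^{-1/2})$. Since $\mathbb Q(N>t)=\mathbb E[N;N>t]/\mathbb EN$, Theorem 3 is proved. ∎
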